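\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[a4paper,total={6in,9.1in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^1}
\newcommand{\A}{\mathcal{A}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dH}{d_{\mathcal H}}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of stability for polygonal scatterers]{Stable determination of a convex polygonal medium by one far-field pattern: a short proof with a single logarithm}
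\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Tsou proved that one far-field pattern determines a convex polygonal medium, with a jump in the leading coefficient, with a double-logarithmic modulus of continuity. We give a short, self-contained proof of their theorem, which also removes one of the two logarithms. The two polygons are placed in a disc whose boundary passes through a vertex realizing their Hausdorff distance. Outside this disc the two fields are compared by truncating a Fourier series, and the estimate follows by evaluating their gradients at one point near the vertex. The argument also bounds the far-field pattern of a convex polygon from below.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The scattering model and its physical meaning}

Fix $k>0$ and an entire solution $u^i$ of $\Delta u^i+k^2u^i=0$ in $\R^2$. A scatterer is a triple $(D;\gamma,q)$, where $D$ is an open convex polygon, $\gamma\ne1$ is a positive constant, and $q$ is a bounded function equal to $1$ outside $D$. With $\sigma=1+(\gamma-1)\chi_D$, the total field $u\in H^1_{loc}(\R^2)$ is the solution of
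\begin{equation}\label{eq:system}
\begin{cases}
\dvg(\sigma\nabla u)+k^2qu=0 & \text{in }\R^2,\\
|x|^{1/2}(\partial_{|x|}-\ii k)(u-u^i)\to0 & \text{as }|x|\to\infty .
\end{cases}
\end{equation}
Its far-field pattern $u_\infty\in L^2(\Sp)$ is defined by
\[
u(x)=u^i(x)+\frac{e^{\ii k|x|}}{|x|^{1/2}}\big(u_\infty(x/|x|)+O(|x|^{-1})\big);
\]
see \cite{CK}. The system models a polarized electromagnetic wave meeting a cylinder with cross section $D$. Depending on the polarization, $1/\sigma$ and $q$ are the permittivity and the permeability, or the reverse. The inverse problem is to find $D$ from $u_\infty$, for one fixed $u^i$ and without knowing $\gamma$ or $q$.

\subsection{The main result and its relation to earlier work}

We prove the following estimate for the Hausdorff distance $\dH$. The precise statement is Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:intro}
Consider two admissible scatterers whose total fields are singular at the vertices. If their far-field patterns differ by at most $\e$ in $L^2(\Sp)$, and $\e$ is small, then
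\[
\dH(D,D')\le C\,|\ln\e|^{-b}
\]
with constants $C,b>0$ independent of $\e$.
\end{theorem}

With $\ln|\ln\e|$ in place of $|\ln\e|$, this is the main theorem of Liu and Tsou \cite[Theorems 1.1 and 2.5]{LT}. Uniqueness had been studied by Cakoni and Xiao \cite{CX}, and stability for $\sigma\equiv1$ by Bl{\aa}sten and Liu \cite{BL}. The proof in \cite{LT} follows the scheme of \cite{BL,LT20}. Smallness is passed from infinity to an annulus, and then along chains of three-sphere inequalities to the convex hull of $D\cup D'$; each of these steps costs a logarithm. An integral identity near a vertex is then tested against complex geometrical optics solutions, and nine error integrals are estimated. Tsou's recent work on polyhedral conductivity inclusions \cite{Ts} uses the same scheme and again obtains a double logarithm.

Our proof has three steps.
\begin{enumerate}
\item A vertex $x_c$, say of $D$, realizes the Hausdorff distance and lies on the boundary of a disc of controlled radius containing both polygons (Lemma~\ref{lem:disc}).
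\item Outside that disc, the difference $u-u'$ of the two total fields is a Hankel series. Truncating it shows that $u-u'$ is small in $L^2$ up to the circle, and hence up to $x_c$ (Proposition~\ref{prop:small}).
\item The gradient of $u$ blows up at $x_c$, whereas $u'$ solves the Helmholtz equation within distance $\dH(D,D')$ of $x_c$. Comparing the gradients at one point shows that this distance is small (Proposition~\ref{prop:key}).
\end{enumerate}
Three-sphere inequalities, integral identities and complex geometrical optics solutions are not needed. Neither is the $H^2$ theory of corner problems, since separation of variables gives the weaker remainder estimate that we use. We quote no lemma from \cite{LT,BL,LT20}. The facts taken from the literature are standard ones about radiating solutions, interior regularity and qualitative unique continuation, and they are stated where they are used.

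Several of the ideas are old. The truncation in step (2) is Isakov's \cite{Is}; see also \cite{Bu,RS}. Testing one far field against discs with varying centres goes back to Kusiak and Sylvester \cite{KS}. The vertex in step (1) is the one chosen in \cite{BL,LT}. Step (3) quantifies the principle that the field cannot be continued across a corner, which underlies the uniqueness proofs in \cite{FI,HSV,EH,CX}. What we add is the disc through the extremal vertex, which lets Isakov's argument reach the corner directly, and the comparison of gradients at a point.

Section~\ref{sec:setup} describes the corner singularity and states the theorem in full. Section~\ref{sec:small} contains step (2), and Section~\ref{sec:proof} contains steps (1) and (3). Section~\ref{sec:invisible} gives a consequence for invisibility.

\section{Geometric setting and statement of the main result}\label{sec:setup}

We write $B(x,s)$ for an open disc and $B_s=B(0,s)$.

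\subsection{The singularity at a corner}

The expansion in this subsection is classical \cite{Ko,Ke,BFI}. We prove it because we need a remainder bound that is uniform in the scatterer.

Take polar coordinates $(r,\theta)$ at a vertex of opening $a\in(0,\pi)$, so that $\sigma=\gamma$ for $|\theta|<a/2$ and $\sigma=1$ on the rest of the circle. The periodic Sturm--Liouville problem $-(\sigma\phi')'=\lambda^2\sigma\phi$ has real eigenfunctions $\phi_0,\phi_1,\dots$ forming an orthonormal basis of $L^2(\Sp,\sigma\,d\theta)$, with $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ and $\phi_0$ constant. Denote the norm of this space by $\|\cdot\|_\sigma$, and put $\mu=|\gamma-1|/(\gamma+1)$.

\begin{lemma}\label{lem:angular}
We have $\frac12<\lambda_1<1\le\lambda_2$. The exponent $\eta:=\lambda_1$ is the only root in $(0,1)$ of
\begin{equation}\label{eq:eta}
\sin\eta\pi=\mu\sin\eta(\pi-a),
\end{equation}
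and $1-\eta\ge\mu\sin a/(2\pi)$. A multiple $\phi$ of $\phi_1$ equals $\cos\eta(\pi-\theta)$ or $\sin\eta(\pi-\theta)$ on the exterior arc $a/2<\theta<2\pi-a/2$. In particular, in the exterior sector
\begin{equation}\label{eq:blowup}
\Delta(r^\eta\phi)=0,\qquad|\nabla(r^\eta\phi)|=\eta\,r^{\eta-1}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\sigma$ is even, we may take each eigenfunction to be even or odd. For $\lambda>0$, an even one is $A\cos\lambda\theta$ on $(0,a/2)$ and $B\cos\lambda(\pi-\theta)$ on $(a/2,\pi)$. An odd one has sines in place of cosines. Continuity of $\phi$ and $\sigma\phi'$ at $a/2$ is a linear system for $(A,B)$, in which $B=0$ forces $A=0$. It therefore has at most one nonzero solution up to a factor, and it has one exactly when
\[
(\gamma+1)\sin\lambda\pi=\pm(\gamma-1)\sin\lambda(\pi-a),
\]
with $+$ in the even case and $-$ in the odd case. For $0<\lambda<1$ both sines are positive. So only one parity can occur, and the condition is \eqref{eq:eta}.

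The quotient $\sin\lambda\pi/\sin\lambda(\pi-a)$ is strictly decreasing on $(0,1)$, as one sees from its logarithmic derivative, because $s\cot s$ decreases on $(0,\pi)$. It exceeds $1$ at $\lambda=\frac12$ and vanishes at $\lambda=1$. Thus \eqref{eq:eta} has exactly one root in $(0,1)$, and this root exceeds $\frac12$. We take $B=1$ to define $\phi$. Finally, concavity of the sine gives $\pi(1-\eta)\ge\sin\eta\pi\ge\mu\eta\sin a\ge\frac12\mu\sin a$.
\end{proof}

\begin{proposition}\label{prop:corner}
Let $0<\gamma_m\le\gamma\le\gamma_M$, and let $u\in H^1(B_{r_0})\cap C(\overline{B_{r_0}})$ solve $-\dvg(\sigma\nabla u)=\sigma f$ with $f$ bounded. There is a unique $K\in\mathbb C$ such that
\begin{equation}\label{eq:corner}
\|u-u(0)-Kr^\eta\phi\|_{L^2(B_t)}\le C\big(\|u\|_{L^\infty}+\|f\|_{L^\infty}\big)\,t^2,\qquad0<t\le r_0,
\end{equation}
where $C$ depends only on $r_0,\gamma_m,\gamma_M$.
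\end{proposition}

\begin{proof}
Let $u_j(r)$ and $f_j(r)$ be the coefficients of $u(r,\cdot)$ and $f(r,\cdot)$ in the basis $(\phi_j)$. Testing the equation with products $\chi(r)\phi_j(\theta)$ gives
\[
-(r\partial_r)^2u_j+\lambda_j^2u_j=r^2f_j\qquad\text{on }(0,r_0).
\]
With $x_+=\max(x,0)$, the functions
\[
g_0(x)=-x_+,\qquad g_1(x)=-\frac{\sinh(\eta x_+)}{\eta},\qquad g_j(x)=\frac{e^{-\lambda_j|x|}}{2\lambda_j}\quad(j\ge2)
\]
are fundamental solutions of $-\partial_x^2+\lambda_j^2$. Since $\eta<1\le\lambda_2$, they all satisfy $|g_j(x)|\le e^x$. Hence
\[
p_j(r)=\int_0^{r_0}g_j\big(\ln(r/s)\big)f_j(s)\,s\,ds
\]
solves the same equation as $u_j$, and $|p_j(r)|\le rF_j$ with $F_j=\int_0^{r_0}|f_j(s)|\,ds$. The difference $u_j-p_j$ is a bounded solution of the homogeneous equation, so
\begin{equation}\label{eq:modes}
u_j(r)=c_jr^{\lambda_j}+p_j(r).
\end{equation}
For $j\ge2$ we use $(r/r_0)^{\lambda_j}\le r/r_0$ and \eqref{eq:modes} at $r_0$ to get $|u_j(r)|\le r\big(|u_j(r_0)|/r_0+2F_j\big)$.

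Put $M=\|u\|_{L^\infty}+\|f\|_{L^\infty}$. The Parseval identity and the Cauchy--Schwarz inequality give $\sum_j\big(|u_j(r_0)|^2+F_j^2\big)\le CM^2$. Therefore
\[
\|u(r,\cdot)-c_0\phi_0-c_1r^\eta\phi_1\|_\sigma^2=|p_0(r)|^2+|p_1(r)|^2+\sum_{j\ge2}|u_j(r)|^2\le CM^2r^2 .
\]
Letting $r\to0$ shows that $c_0\phi_0=u(0)$. Define $K$ by $K\phi=c_1\phi_1$ and integrate against $r\,dr$ to obtain \eqref{eq:corner}. Uniqueness holds because $\|r^\eta\phi\|_{L^2(B_t)}$ is a positive multiple of $t^{1+\eta}$.
\end{proof}

\begin{remark}\label{rem:K}
In \cite{LT} the singularity coefficient is defined by writing $u=Kr^\eta\phi+u_{reg}$ near the vertex, with $u_{reg}$ continuous and piecewise $H^2$. Then $u_{reg}=u(0)+O(r^\alpha)$ for every $\alpha<1$. Taking $\alpha>\eta$ shows that this $K$ is the one in \eqref{eq:corner}. We have given $\phi$ amplitude one on the exterior arc. By the transmission conditions, the ratio of the exterior and interior amplitudes lies between $1$ and $\gamma$, so normalizing on the interior arc would only change the constants below.
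\end{remark}

\subsection{Admissible scatterers}

We use the class introduced in \cite{LT}. Fix positive numbers $R,l,\mathcal Q$, $\gamma_m<\gamma_M$ and $a_m<a_M<\pi$.

\begin{definition}
A scatterer $(D;\gamma,q)$ is \emph{admissible} if
\begin{enumerate}
\item $\overline D\subset B_R$, the angles of $D$ lie in $(a_m,a_M)$, and its edges have length at least $l$;
\item $\gamma\in(\gamma_m,\gamma_M)$ and $\gamma\ne1$;
\item $q=1$ outside $D$, $\|q\|_{L^\infty}\le\mathcal Q$, and $q$ is real or, more generally, $\Im q\ge0$.
\end{enumerate}
\end{definition}

From now on $C$ denotes a positive constant, which may change from line to line, depending only on the \emph{a priori parameters} $k,R,\gamma_m,\gamma_M,a_m,a_M,l,\mathcal Q$. Set
\[
\kappa=\cos(a_M/2),\qquad r_0=\kappa l/4\le R/2 .
\]
If $x_c$ is a vertex of $D$, then $D$ contains the isosceles triangle with apex $x_c$ and two sides of length $l$ along the edges. This triangle has height at least $\kappa l$, so $D\cap B(x_c,r_0)$ is a sector. The solution $u$ of \eqref{eq:system} is continuous (see Lemma~\ref{lem:forward}). Thus Proposition~\ref{prop:corner}, with $f=k^2qu/\sigma$, assigns to each vertex an exponent $\eta$ and a \emph{singularity coefficient} $K$.

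\begin{theorem}\label{thm:main}
Let $(D;\gamma,q)$ and $(D';\gamma',q')$ be admissible. Let $u,u'$ be their total fields for the same incident field, with $\|u^i\|_{H^2(B_{2R})}\le S$. Over all vertices of $D$ and $D'$, let $K_m$ be the minimum of $|K|$ and $\eta_M$ the maximum of $\eta$. Assume that $K_m>0$, and put $b=(1-\eta_M)/8$. If
\[
\|u_\infty-u'_\infty\|_{L^2(\Sp)}\le\e,\qquad0<\e\le S/e,
\]
then
\begin{equation}\label{eq:single}
\dH(D,D')\le C\Big(\frac S{K_m}\Big)^{1/2}\Big(\ln\frac S\e\Big)^{-b}.
\end{equation}
In particular, as soon as $\e$ is so small that $\ln(S/\e)\ge(2/b)^{2/b}$,
\begin{equation}\label{eq:double}
\dH(D,D')\le C\Big(1+\frac S{K_m}\Big)^{1/2}\Big(\ln\ln\frac S\e\Big)^{-1}.
\end{equation}
\end{theorem}

Estimate \eqref{eq:double} is the conclusion of \cite[Theorem 2.5]{LT}, with $\beta=1$ and $\widetilde\beta=\frac12$ in the notation used there. If $1\notin[\gamma_m,\gamma_M]$, Lemma~\ref{lem:angular} bounds $b$ from below in terms of the a priori parameters. Otherwise the required smallness of $\e$ also depends on $|\gamma-1|$ and $|\gamma'-1|$. The threshold in \cite{LT} depends on the contrast too, and Remark~\ref{rem:contrast} shows that this is unavoidable. We do not claim that the exponents in \eqref{eq:single} are optimal.

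\section{Propagation of smallness}\label{sec:small}

Throughout this section
\begin{equation}\label{eq:annulus}
R/\kappa\le\rho\le3R/\kappa,\qquad\A=\{x:\rho<|x-z|<2\rho\}.
\end{equation}
The first result is a version of Isakov's estimate \cite{Is}. The inner boundary of $\A$ is allowed to touch the scatterers.

\begin{proposition}\label{prop:hankel}
Let $w\in H^1(\A)$ be a radiating solution of $\Delta w+k^2w=0$ in $\{|x-z|>\rho\}$, with far-field pattern $w_\infty$. For every $N>0$,
\[
\|w\|_{L^2(\A)}\le C\Big(e^{N^2/(k\rho)}\|w_\infty\|_{L^2(\Sp)}+N^{-1}\|\nabla w\|_{L^2(\A)}\Big).
\]
\end{proposition}

\begin{proof}
Let $H_n$ be the Hankel functions of the first kind. In polar coordinates centred at $z$,
\[
w=\sum_{n\in\mathbb Z}w_nH_n(kr)e^{\ii n\theta},\qquad\|w_\infty\|_{L^2(\Sp)}^2=\frac4k\sum_{n\in\mathbb Z}|w_n|^2
\]
by \cite[Chapter 3]{CK}; moving the centre to $z$ only multiplies $w_\infty$ by a function of modulus one.

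For $n\ge1$ let $m_n(s)=\max(|H_{n-1}(s)|,|H_n(s)|)$. The recurrence $H_{n+1}=(2n/s)H_n-H_{n-1}$ gives $m_{n+1}\le e^{2n/s}m_n$, so $m_n\le e^{n^2/s}m_1$. Since $|H_{-n}|=|H_n|$, we have $|H_n(kr)|\le Ce^{N^2/(k\rho)}$ for $|n|\le N$ and $\rho<r<2\rho$. This bounds the part of the series with $|n|\le N$ by the first term. By Parseval's identity, the remaining part has norm at most $N^{-1}\|\partial_\theta w\|_{L^2(\A)}\le2\rho N^{-1}\|\nabla w\|_{L^2(\A)}$.
\end{proof}

We also need the forward problem to be bounded uniformly over the admissible class. Such a bound is used in \cite{LT} as well. We prove it by a standard compactness argument; compare \cite{MR}.

\begin{lemma}\label{lem:forward}
Let $\Omega=B_{10R/\kappa}$. For an admissible scatterer, $u$ is continuous and
\[
\|u-u^i\|_{H^1(\Omega)}+\|u\|_{L^\infty(B_{3R/2})}\le CS .
\]
\end{lemma}

\begin{proof}
Let $T:H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ be the Dirichlet-to-Neumann map for radiating solutions outside $\Omega$. It is bounded, $\Re\langle Tv,v\rangle\le0$, and $\Im\langle Tv,v\rangle>0$ unless $v=0$ on $\partial\Omega$ \cite[Lemma 3.3]{MS}. For all $\psi\in H^1(\Omega)$, the function $v=u-u^i$ satisfies
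\begin{equation}\label{eq:weak}
\int_\Omega\big(\sigma\nabla v\cdot\nabla\bar\psi-k^2qv\bar\psi\big)-\langle Tv,\psi\rangle=\ell(\psi),
\end{equation}
where $\ell(\psi)=\int_D\big((1-\gamma)\nabla u^i\cdot\nabla\bar\psi+k^2(q-1)u^i\bar\psi\big)$ has norm $\|\ell\|\le CS$. Taking $\psi=v$ and real parts gives $\|v\|_{H^1}\le C(\|v\|_{L^2}+\|\ell\|)$.

We claim that $\|v\|_{L^2}\le C\|\ell\|$. If not, there are admissible scatterers $(D_n;\gamma_n,q_n)$ and solutions of \eqref{eq:weak} with $\|v_n\|_{L^2}=1$ and $\|\ell_n\|\to0$. Along a subsequence, $v_n\to v$ weakly in $H^1$ and strongly in $L^2$, $\gamma_n\to\gamma>0$, $q_n\to q$ weakly$^*$ in $L^\infty$, and $\overline{D_n}$ converges in Hausdorff distance to a compact convex set $E\subset\overline{B_R}$. By convexity, $\chi_{D_n}\to\chi_E$ almost everywhere. So $v\ne0$ solves \eqref{eq:weak} with $\ell=0$, $\sigma=1+(\gamma-1)\chi_E$, $\Im q\ge0$, and $q=1$ outside $E$.

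Taking $\psi=v$ and imaginary parts shows that $v=0$ on $\partial\Omega$, and hence $Tv=0$. The extension of $v$ by zero therefore solves the equation in $\R^2$. It is analytic in the connected set $\R^2\setminus E$, so it vanishes there. Consequently $\sigma\nabla v=\gamma\nabla v$ and $\gamma\Delta v+k^2qv=0$ in $\R^2$. An $H^2_{loc}$ function in $\R^2$ that satisfies $|\Delta v|\le C|v|$ and vanishes on an open set is zero \cite[Section 17.2]{Ho}. This contradiction proves the claim, and with it the $H^1$ bound.

Finally, the De Giorgi--Nash estimate \cite[Theorem 8.24]{GT} says that a solution of $\dvg(\sigma\nabla u)=g\in L^2$ is continuous, with $\|u\|_{L^\infty(B_{3R/2})}\le C(\|u\|_{L^2(B_{2R})}+\|g\|_{L^2(B_{2R})})$. Apply it with $g=-k^2qu$.
\end{proof}

In the rest of the paper $u,u',S,\e$ are as in Theorem~\ref{thm:main}, and
\[
L=\ln(S/\e)\ge1 .
\]

\begin{proposition}\label{prop:small}
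If $D\cup D'\subset B(z,\rho)$ and $\partial B(z,\rho)$ meets $B_R$, then
\[
\|u-u'\|_{L^2(\A)}\le CSL^{-1/2}.
\]
\end{proposition}

\begin{proof}
We have $\A\subset B_{R+3\rho}\subset\Omega$, so $\|\nabla(u-u')\|_{L^2(\A)}\le CS$ by Lemma~\ref{lem:forward}. Apply Proposition~\ref{prop:hankel} to $w=u-u'$ with $N^2=k\rho L/2$, and note that $\e e^{L/2}=Se^{-L/2}\le SL^{-1/2}$.
\end{proof}

\section{Local analysis and proof of stability}\label{sec:proof}

\subsection{Analysis near a vertex}

We first construct the disc.

\begin{lemma}\label{lem:disc}
Let $\h=\dH(D,D')>0$. After exchanging $D$ and $D'$ if necessary, there are a vertex $x_c$ of $D$ and a disc $B(z,\rho)$, with $R/\kappa\le\rho\le3R/\kappa$, such that
\[
\dist(x_c,D')=\h,\qquad D\cup D'\subset B(z,\rho),\qquad x_c\in\partial B(z,\rho).
\]
\end{lemma}

\begin{proof}
We may assume that $\h$ is the maximum over $\overline D$ of $\dist(\cdot,D')$. This function is convex, so the maximum is attained at a vertex $x_c$. Translate $x_c$ to the origin. Let $-\h\omega$, with $|\omega|=1$, be the nearest point of $\overline{D'}$, and let $\nu$ be the outward unit bisector of $D$ at $x_c$. By convexity,
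\[
x\cdot\omega\le-\h\quad\text{on }D',\qquad x\cdot\nu+\kappa|x|\le0\quad\text{on }D .
\]
The two left-hand sides have Lipschitz constants at most $1$ and $2$, and every point of either polygon is within distance $\h$ of the other. Hence
\[
x\cdot\omega\le0\quad\text{on }D,\qquad x\cdot\nu+\kappa|x|\le2\h\quad\text{on }D' .
\]
Combining these inequalities, we find that $x\cdot(2\omega+\nu)+\kappa|x|\le0$ on both polygons. Set $z=-(R/\kappa)(2\omega+\nu)$ and $\rho=|z|$, and note that $1\le|2\omega+\nu|\le3$. For $x\in D\cup D'$ we have $0<|x|<2R$, so
\[
|x|^2<2R|x|\le2\,x\cdot z ,
\]
which says that $|x-z|<\rho$.
\end{proof}

We shall use the interior estimate
\begin{equation}\label{eq:interior}
|\nabla v(y)|\le C\big(s^{-2}\|v\|_{L^2(B(y,s))}+s\|\Delta v\|_{L^\infty(B(y,s))}\big).
\end{equation}
To prove it, scale to $s=1$ and subtract the Newtonian potential of $\Delta v$, whose $C^1$ norm on the disc is at most $C\|\Delta v\|_{L^\infty}$. What remains is harmonic, so its gradient at the centre is controlled by its $L^2$ norm.

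\begin{proposition}\label{prop:key}
Let $x_c$ be a vertex of $D$, with exponent $\eta$ and coefficient $K$. Suppose that $x_c$ lies on the boundary of a disc $B(z,\rho)\supset D\cup D'$ with $\rho$ as in \eqref{eq:annulus}, and that $B(x_c,h)\cap D'=\emptyset$ for some $0<h\le r_0$. Then
\begin{equation}\label{eq:key}
h^2|K|\le CSL^{-(1-\eta)/4}.
\end{equation}
\end{proposition}

\begin{proof}
Put
\[
t=\tfrac12hL^{-1/4}\le\tfrac12h,\qquad y=x_c+t\,\frac{x_c-z}{\rho}.
\]
The disc $B(y,t)$ touches $B(z,\rho)$ from outside at $x_c$, and $2t\le r_0\le\rho$. So it lies in $\A\cap B(x_c,2t)$ and does not meet $\overline D$.

In $B(y,h/2)\subset B(x_c,h)$ we have $\Delta u'=-k^2u'$, and $|u'|\le CS$ by Lemma~\ref{lem:forward}. Hence \eqref{eq:interior} gives
\begin{equation}\label{eq:smooth}
|\nabla u'(y)|\le CS(h^{-1}+h)\le CSh^{-2}.
\end{equation}
Next, with polar coordinates at $x_c$, consider in $B(y,t)$ the function
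\[
v=u(x_c)+Kr^\eta\phi-u'=(u-u')-\big(u-u(x_c)-Kr^\eta\phi\big).
\]
The first expression and \eqref{eq:blowup} show that $|\Delta v|=k^2|u'|\le CS$. The second, together with Propositions~\ref{prop:small} and~\ref{prop:corner} and Lemma~\ref{lem:forward}, shows that $\|v\|_{L^2(B(y,t))}\le CS(L^{-1/2}+t^2)$. Since $t^{-2}L^{-1/2}=4h^{-2}$, estimate \eqref{eq:interior} gives
\begin{equation}\label{eq:close}
|\nabla v(y)|\le CS\big(t^{-2}L^{-1/2}+1+t\big)\le CSh^{-2}.
\end{equation}
By \eqref{eq:blowup}, \eqref{eq:smooth} and \eqref{eq:close},
\[
\eta|K|t^{\eta-1}=|\nabla(v+u')(y)|\le CSh^{-2}.
\]
As $\eta>\frac12$ and $t^{1-\eta}\le CL^{-(1-\eta)/4}$, this proves \eqref{eq:key}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
We may assume that $\h=\dH(D,D')>0$. Take the vertex and the disc from Lemma~\ref{lem:disc}, and let $h=r_0\h/(2R)$. Since $\h\le2R$ and $r_0\le R/2$, we have $h\le\min(r_0,\h)$. Proposition~\ref{prop:key} therefore applies and gives
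\[
\h^2K_m\le CSL^{-2b},
\]
which is \eqref{eq:single}. If $L\ge(2/b)^{2/b}$, then $\ln L\le(2/b)L^{b/2}\le L^b$, and \eqref{eq:double} follows.
\end{proof}

\begin{remark}\label{rem:contrast}
When $\gamma_m<1<\gamma_M$, the smallness required of $\e$ in \eqref{eq:double} has to depend on the contrast. Fix $D\ne D'$ and $q=q'=1$. Let $u^i=e^{\ii kx\cdot d}$, where $d$ is orthogonal to none of the bisectors $\nu$, and let $\gamma=\gamma'\downarrow1$. The proof of Lemma~\ref{lem:forward} gives $\|u-u^i\|_{H^1(\Omega)}\le C\|\ell\|\to0$, and likewise for $u'$. So both far-field patterns tend to zero.

At each vertex, $\eta\to1$ and $\phi\to-\cos\theta$. By \eqref{eq:modes},
\[
|K|\,\|\phi\|_\sigma\,r_0^\eta=|u_1(r_0)-p_1(r_0)|,
\]
and the right-hand side converges to the same expression for $u^i$, with $\sigma=1$ and $\eta=1$. For $u^i$ we have $p_1(r)=O(r^2)$, so \eqref{eq:modes} picks out the coefficient of $r\cos\theta$ in its Taylor expansion. Hence $|K|\to k|d\cdot\nu|\ne0$. Thus $S/K_m$ stays bounded and $\e$ may be taken to tend to zero, while $\dH(D,D')$ is fixed.
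\end{remark}

\section{An implication for invisibility}\label{sec:invisible}

Liu and Tsou also showed that a corner with $K\ne0$ forces a lower bound of double-exponential type on the far-field pattern \cite[Theorem 5.1]{LT}. Their statement covers more general domains than ours. For convex polygons, Proposition~\ref{prop:key} gives a bound with one exponential.

\begin{theorem}
Let $(D;\gamma,q)$ be admissible and $\|u^i\|_{H^2(B_{2R})}\le S$. If a vertex $x_c$ has exponent $\eta$ and coefficient $K\ne0$, then
\[
\|u_\infty\|_{L^2(\Sp)}\ge S\exp\Big(-\big(1+CS/|K|\big)^{4/(1-\eta)}\Big).
\]
\end{theorem}

\begin{proof}
The proofs of Propositions~\ref{prop:small} and~\ref{prop:key} apply with $D'=\emptyset$ and $u'=u^i$, since $\|u^i\|_{L^\infty(B_{2R})}\le CS$ by the Sobolev embedding. The last computation in Lemma~\ref{lem:disc}, with $\nu$ in place of $2\omega+\nu$, shows that $D$ lies in the disc of radius $R/\kappa$ centred at $x_c-(R/\kappa)\nu$. Taking $h=r_0$ in \eqref{eq:key}, we find that $L^{(1-\eta)/4}\le CS/|K|$ whenever $L\ge1$ and $\|u_\infty\|_{L^2(\Sp)}\le Se^{-L}$. This inequality fails for $L=(1+CS/|K|)^{4/(1-\eta)}$, and the theorem follows.
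\end{proof}

\end{document}
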